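# A short proof of the energy–capacity inequality for action selectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder, Ginzburg and Schlenk proved that on a symplectic manifold with an action selector, the Hofer–Zehnder and spectral capacities of a set are at most its displacement energy. We give a short self-contained proof. The displacing Hamiltonian is run in a very short time, during which the other Hamiltonian is switched off. The two can then be added without changing any closed orbit. We need neither reparametrization invariance of the selector nor a computation of actions for composed flows. We also prove the companion action bound for contact type hypersurfaces directly, without a nearby existence theorem or a limit of orbits.

## 1. The theorem

We use the definitions of [FGS]. Let $(M,\omega)$ be any symplectic manifold. Let $\mathcal H$ be the space of smooth functions $H\colon[0,1]\times M\to\mathbb R$ with compact support away from $\partial M$. We write $\operatorname{supp}H$ for the projection of the support to $M$. The equation $\omega(X_{H_t},\cdot)=-dH_t$ defines a flow $\varphi_H^t$, with time-one map $\varphi_H$. Put
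$$
E^+(H)=\int_0^1\max_M H_t\,dt,\qquad \|H\|=E^+(H)+E^+(-H),\qquad (H\#K)_t=H_t+K_t\circ(\varphi_H^t)^{-1}.
$$

A *closed orbit* of $H$ is a trajectory $x\colon[0,1]\to M$ with $x(0)=x(1)$. A *cap* of a loop $x$ is a piecewise smooth disc $\bar x$ with boundary $x$. The action of a capped loop is
$$
\mathcal A_H(x,\bar x)=-\int_{\bar x}\omega+\int_0^1H_t(x(t))\,dt .
$$
The *spectrum* $\Sigma^\circ(H)$ is the set of actions of capped closed orbits of $H$. Changing the cap changes the action by an element of the countable group $\Gamma=\omega(\pi_2(M))$.

For $A\subset M$, let $\mathcal H_A$ consist of those $H\in\mathcal H$ with $\operatorname{supp}H\subset\operatorname{Int}A$. An autonomous $H\in\mathcal H$ is *simple* if $H\ge0$, $H=\max H$ on a nonempty open set, and $H$ has no critical values other than $0$ and $\max H$. A simple $H$ is *admissible* if its flow has no nonconstant periodic orbit of period at most $1$. It is *$\circ$-admissible* if it has no such orbit that is contractible in $M$.

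A *weak action selector* is a map $\sigma\colon\mathcal H\to\mathbb R$ such that:

- **(AS1)** $\sigma(H)\in\Sigma^\circ(H)$;
- **(AS2)** $\sigma(H)>0$ for simple $H\not\equiv0$;
- **(AS3)** $\sigma(H)\le E^+(H)$;
- **(AS4)** $\sigma$ is $C^0$-continuous;
- **(AS5)** $\sigma(H\#K)\le\sigma(H)+E^+(K)$.

It is an *action selector* if in addition:

- **(AS2⁺)** $\sigma(H)=\max H$ for $\circ$-admissible $H$.

The Gromov width $c_G(A)$ is the supremum of $\pi r^2$ over the balls $B^{2n}(r)$ that embed symplectically in $A$. The other capacities are
$$
\begin{aligned}
c_{HZ}(A)&=\sup\{\max H: H\in\mathcal H_A\text{ admissible}\},\\
c^\circ_{HZ}(A,M)&=\sup\{\max H: H\in\mathcal H_A\ \circ\text{-admissible}\},\\
c_\sigma(A,M)&=\sup\{\sigma(H): H\in\mathcal H_A\text{ simple}\},\\
c^\sigma(A,M)&=\sup\{\sigma(H): H\in\mathcal H_A\}.
\end{aligned}
$$
We say that $K\in\mathcal H$ *displaces* $B$ if $\varphi_K(B)\cap B=\emptyset$. For compact $B$, the displacement energy $e(B,M)$ is the infimum of $\|K\|$ over such $K$, with $\inf\emptyset=\infty$. In general, $e(A,M)$ is the supremum of $e(B,M)$ over compact $B\subset A$.

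**Theorem 1** ([FGS, Theorem 1]). *Let $A$ be any subset of $M$.*

*(i) If $\sigma$ is a weak action selector, then $c_\sigma(A,M)\le c^\sigma(A,M)\le e(A,M)$.*

*(ii) If $\sigma$ is an action selector, then*
$$
c_G(A)\le c_{HZ}(A)\le c_{HZ}^\circ(A,M)\le c_\sigma(A,M)\le c^\sigma(A,M)\le e(A,M).
$$

## 2. Earlier proofs, and what is new

The inequality $c_{HZ}\le e$ in $\mathbb R^{2n}$ is due to Hofer [Ho], and the selector method goes back to Viterbo [V] and Hofer–Zehnder [HZ]. Schwarz [Sc] and Frauenfelder–Schlenk [FS] obtained $c^\circ_{HZ}\le 2e$ for closed and for convex weakly exact manifolds, respectively. Theorem 1 develops an observation of Ginzburg [G]. The sharp inequality was later proved for all closed manifolds by Usher [U] and for convex ones by Sugimoto [Su]. Abbondandolo, Haug and Schlenk [AHS] simplified the construction of selectors. That is a separate matter, since in Theorem 1 the selector is a hypothesis.

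The core of Theorem 1 is the bound $\sigma(H)\le\|K\|$ when $K$ displaces $\operatorname{supp}H$. The proofs known to me rest on one principle: a selector is constant along a deformation whose spectra stay in a fixed set containing no interval. They reach such a deformation in one of two ways.

**By reparametrization** ([FGS, §2.1], followed in [I]). One moves $H$ and $K$ into different halves of the time interval. This changes $H$, so one must first prove that $\sigma$ is invariant under time changes [FGS, Lemma 2.2]. That takes a comparison of orbits and actions, and an additional deformation argument.

**By composition** ([G, §2.1.3], [HLS, §3]). One deforms through $(sH)\#K$ or a variant. The fixed points $p$ are independent of $s$. The orbits $t\mapsto\varphi^t_{sH}\varphi_K^t(p)$ in general are not, because $\varphi_K^t(p)$ may cross $\operatorname{supp}H$. One must therefore prove that their actions are independent of $s$. The accounts in [G] and [HLS], the shortest I know, leave this computation to the reader.

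**The new proof needs neither step.** The statement involves $K$ only through $\varphi_K$ and $\|K\|$, so $K$ can be compressed into a time interval of length $\varepsilon$ at no cost. We then switch $H$ off during that interval. This costs only $O(\varepsilon)$, because (AS5) amounts to a Lipschitz estimate in a norm that is $L^1$ in time.

| | Reparametrization | Composition | This paper |
|---|---|---|---|
| Invariance of $\sigma$ under time changes | needed | no | no |
| Comparison of actions of different loops | needed | needed | no |
| Deformation arguments | two | one | one, along a line segment |
| The spectrum contains no interval | quoted, for $H$ and $K$ | quoted, for $K$ | proved, for a special $K$ |

Beyond basic calculus and topology of manifolds, we use only Sard's theorem [Sa]: *the critical values of a $C^\infty$ function on an open subset of $\mathbb R^m$ form a set of Lebesgue measure zero.* Part (i) uses only (AS1), (AS3) and (AS5).

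The deformation principle and the observation that displacement prevents new fixed points are classical [V, HZ]. Disjoint time supports appear in [FGS]. Inequality (1) below is a familiar property of spectral invariants, and is used for the final estimate in [HLS]. Lemma 3 is an easy case of a known fact [HZ, Sc, O]. Its reduction to Sard's theorem goes back, as far as I know, to Sikorav.

## 3. Proof of Theorem 1

**Lemma 2.** *If $\sigma$ satisfies (AS5), then for all $F,G\in\mathcal H$,*
$$
\sigma(G)\le\sigma(F)+E^+(G-F).\tag{1}
$$

*Proof.* Put $L_t=(G_t-F_t)\circ\varphi_F^t$. Then $F\#L=G$ and $E^+(L)=E^+(G-F)$. ∎

In particular, (AS5) implies both (AS4) and monotonicity of $\sigma$. The operation $\#$ will not appear again.

**Lemma 3.** *If $K\in\mathcal H$ vanishes for $t\ge\frac12$, then $\Sigma^\circ(K)$ has measure zero.*

*Proof.* Orbits on $\partial M$ are constant and have actions in $\Gamma$. Let $z\notin\partial M$ be the initial point of a contractible closed orbit. Choose a convex coordinate chart $U$ about $z$, and an open ball $V\subset U$ about $z$ with $\varphi_K(V)\subset U$. For $p\in V$, let $\gamma_p$ be the loop that follows $\varphi_K^t(p)$ until $t=\frac12$ and then returns to $p$ linearly in $U$. If $\varphi_K(p)=p$, then $\gamma_p$ is the closed orbit starting at $p$.

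Fix a cap of $\gamma_z$. Extend it to a cap $\bar\gamma_p$ by the cylinder of loops $\gamma_q$, $q\in[z,p]$. The function $a(p)=\mathcal A_K(\gamma_p,\bar\gamma_p)$ is smooth on $V$, and the first variation formula reads
$$
da(p)v=\int_0^1\omega\big(\dot\gamma_p-X_{K_t}(\gamma_p),\,\partial_v\gamma_p\big)\,dt .
$$
This vanishes when $\gamma_p$ is an orbit. So all actions of closed orbits starting in $V$ lie in $\{\text{critical values of }a\}+\Gamma$. This is a null set, by Sard's theorem and the countability of $\Gamma$. Countably many sets $V$ cover all the points $z$. ∎

**Proposition 4.** *Let $\sigma$ satisfy (AS1), (AS3) and (AS5), and let $H,K\in\mathcal H$. If $K$ displaces $B=\operatorname{supp}H$, then $\sigma(H)\le\|K\|$.*

*Proof.* Fix $0<\varepsilon<\frac12$. We may assume that $K_t=0$ for $t\ge\varepsilon$. Indeed, replacing $K_t$ by $\beta'(t)K_{\beta(t)}$, where $\beta$ is smooth and nondecreasing with $\beta(0)=0$ and $\beta=1$ on $[\varepsilon,1]$, changes neither $\varphi_K$ nor $\|K\|$. Put $G_t=\chi(t)H_t$, where $\chi\colon[0,1]\to[0,1]$ is smooth, equal to $0$ on $[0,\varepsilon]$ and equal to $1$ on $[2\varepsilon,1]$.

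Let $x$ be a closed orbit of $K+sG$, where $s\in[0,1]$. On $[0,\varepsilon]$ it is a trajectory of $K$, so
$$
x(\varepsilon)=\varphi_K(x(0))=\varphi_K(x(1)).
$$
Hence at least one of $x(\varepsilon)$ and $x(1)$ lies outside $B$. On $[\varepsilon,1]$, $x$ is a trajectory of $sG$, whose vector field vanishes outside $B$. So $x$ rests at a point outside $B$ throughout $[\varepsilon,1]$. Thus $x$ is a closed orbit of $K$, and $G_t(x(t))=0$ for all $t$. It follows that
$$
\Sigma^\circ(K+sG)\subset\Sigma^\circ(K).
$$

The function $s\mapsto\sigma(K+sG)$ is continuous by (1). By (AS1) and Lemma 3 it takes values in a null set. Hence it is constant, and $\sigma(K+G)=\sigma(K)$. Now (1) and (AS3) give
$$
\begin{aligned}
\sigma(H)&\le\sigma(K+G)+E^+(H-G-K)\\
&\le E^+(K)+E^+(-K)+E^+(H-G)\\
&\le\|K\|+2\varepsilon\max|H| .
\end{aligned}
$$
Let $\varepsilon\to0$. ∎

*Proof of Theorem 1.* (i) The first inequality holds by definition. For $H\in\mathcal H_A$, the set $\operatorname{supp}H$ is a compact subset of $A$. Proposition 4 gives $\sigma(H)\le e(\operatorname{supp}H,M)\le e(A,M)$.

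(ii) We have $c_{HZ}\le c^\circ_{HZ}$ by definition, and $c^\circ_{HZ}\le c_\sigma$ by (AS2⁺). It remains to recall why $c_G\le c_{HZ}$. Suppose that $B^{2n}(r)$ embeds symplectically in $A$, and let $0<m<\pi r^2$. Choose a smooth $f\colon[0,\pi r^2]\to[0,m]$ equal to $m$ near $0$ and to $0$ near $\pi r^2$, with $-1<f'<0$ wherever $0<f<m$. The function $f(\pi|z|^2)$, extended by zero, is simple and lies in $\mathcal H_A$. Its nonconstant orbits have minimal period $1/|f'|>1$. Hence $m\le c_{HZ}(A)$. ∎

This completes the proof of the main theorem.

## 4. Contact type hypersurfaces

The second theorem of [FGS] also has a direct proof. Suppose that $M$ is *rational*: either $\Gamma=\rho\mathbb Z$ with $\rho>0$, or $\Gamma=0$, in which case we put $\rho=\infty$. Let $S\subset M\setminus\partial M$ be a closed connected hypersurface of *contact type*, that is, transverse to a Liouville vector field $X$ defined near $S$. Put
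$$
\hat c_\sigma(S,M)=\inf\{c_\sigma(U,M): U\supset S\text{ open}\}.
$$
Let $\alpha_1^\circ(S)$ be the infimum of $|\int_{\bar y}\omega|$ over closed characteristics $y$ of $S$ and their caps $\bar y$ in $M$.

Here a closed characteristic may be multiply covered. In [FGS] closed characteristics are defined as embedded circles, but the proof there, like ours, produces a periodic orbit without controlling its multiplicity. We prove the statement in this sense. If $\Gamma=0$ and $\pi_1(M)$ is torsion-free, the two readings agree, because the underlying embedded circle is then contractible and its area is no larger in absolute value.

**Theorem 5** ([FGS, Theorem 2]). *Let $\sigma$ be a weak action selector. Then $\hat c_\sigma(S,M)\le e(S,M)$. If $\hat c_\sigma(S,M)<\rho$, then $S$ carries a closed characteristic contractible in $M$, and $\alpha_1^\circ(S)\le\hat c_\sigma(S,M)$.*

The proof in [FGS] first finds orbits on nearby hypersurfaces, and refers to [FS, §11] for the passage to $S$. We keep their argument that the selected orbit is nonconstant. We choose a tent-shaped Hamiltonian, for which the usual tangent-intercept formula for the action gives the bound on $S$ itself.

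*Proof.* If $K$ displaces the compact set $S$, it displaces an open neighbourhood $U$ of $S$. Proposition 4 gives $c_\sigma(U,M)\le\|K\|$, which proves the first claim.

Now suppose $\hat c_\sigma(S,M)<\rho$. Let $D>\hat c_\sigma(S,M)$, and choose $C>0$ with $\hat c_\sigma(S,M)<C<\min(D,\rho)$. Let $\lambda=\iota_X\omega|_S$, with Reeb vector field $R$. For small $\tau>0$, flowing along $X$ for time $\log(1+r)$ identifies a neighbourhood $U$ of $S$ with
$$
\big((-2\tau,2\tau)\times S,\ d((1+r)\lambda)\big).
$$
Take $\tau$ so small that $c_\sigma(U,M)<C$.

Since $C<D$, there is a smooth even function $f\colon\mathbb R\to[0,C]$ such that:

- $f=C$ near $0$, and $f(r)=0$ for $|r|\ge\tau$;
- $rf'(r)<0$ wherever $0<f(r)<C$;
- $|f'|\le D/\tau$.

For $|r|\le\tau$ these conditions give
$$
0\le f(r)-rf'(r)\le(\tau-|r|)\frac D\tau+|r|\frac D\tau=D.\tag{2}
$$

The function $H=f(r)$, extended by zero, is simple and supported in $U$. By (AS2) and the choice of $U$, we have $0<\sigma(H)<C$. By (AS1), $\sigma(H)=\mathcal A_H(x,\bar x)$ for some capped closed orbit. Constant orbits have actions in $\Gamma\cup(C+\Gamma)$, which misses $(0,C)$ because $C<\rho$. So $x(t)=(r,y(t))$, where $r$ is constant, $f'(r)\ne0$ and $\dot y=f'(r)R(y)$. Thus $y$ is a closed characteristic of $S$.

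By Stokes' theorem, the cylinder $(u,t)\mapsto(ur,y(t))$, $u\in[0,1]$, has area $r\int_y\lambda=rf'(r)$. Attaching it to $\bar x$ with the opposite orientation gives a cap $\bar y$ of $y$ with
$$
\int_{\bar y}\omega=\int_{\bar x}\omega-rf'(r)=\big(f(r)-rf'(r)\big)-\sigma(H).
$$
By (2), this is a difference of two numbers in $[0,D]$. Hence $\alpha_1^\circ(S)\le D$, and $D>\hat c_\sigma(S,M)$ was arbitrary. ∎

## 5. Exhaustions

Corollaries 1 and 2 of [FGS] assume selectors only on the members of an exhaustion $M_1\subset M_2\subset\cdots$ of $M$. As usual, this is understood to mean that every compact subset of $M\setminus\partial M$ lies in the interior of some $M_i$. Both corollaries follow at once.

Suppose that each $M_i$ has an action selector $\sigma_i$. Let $H\in\mathcal H_A$ be $\circ$-admissible, and let $K$ displace $\operatorname{supp}H$. Choose $M_i$ containing both supports in its interior. Then $H$ is also $\circ$-admissible in $M_i$, so $\max H=\sigma_i(H)\le\|K\|$ by Proposition 4. Hence
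$$
c_G(A)\le c_{HZ}(A)\le c^\circ_{HZ}(A,M)\le e(A,M).
$$

Suppose instead that $M$ is rational, that each $M_i$ has a weak action selector, and that $S$ is of contact type with $e(S,M)<\rho$. Let $K$ displace $S$, with $\|K\|<\rho$. Choose $M_i$ containing $S\cup\operatorname{supp}K$ in its interior. Since $\omega(\pi_2(M_i))\subset\Gamma$, Theorem 5 applies in $M_i$. It gives a contractible closed characteristic on $S$ and the bound $\alpha_1^\circ(S)\le\|K\|$. Hence $\alpha_1^\circ(S)\le e(S,M)$.
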